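# Level compressibility of barrier billiard matrices beyond the diagonal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrier billiards are modelled by Cauchy-type unitary matrices with independent random phases. Bogomolny obtained their level compressibility, χ = 1/2, in the diagonal and paraxial approximations. Here the compressibility, defined with a logarithmic average, is determined rigorously for the exact matrices and for a much wider class of coordinates. The result is χ = ϑ² + (1−ϑ)², where ϑ is the fraction of the momentum axis covered by every second gap between modes. Barrier billiards have ϑ = 1/2 for every position of the barrier, which explains their universality. For other values of ϑ the semi-Poisson value is wrong, and the diagonal approximation fails even for a periodic sequence.

## I. Introduction

Spectra of integrable systems are expected to obey Poisson statistics, and spectra of chaotic systems the statistics of the Gaussian ensembles [1]. Pseudo-integrable billiards [2] belong to neither class. These cases are distinguished by the level compressibility χ, the slope of the number variance at large distances. It equals 1 for Poisson statistics, 0 for the Gaussian ensembles, and 1/2 for semi-Poisson statistics [3].

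For a rectangle of height $b$ with a horizontal barrier at height $h$, Bogomolny [4,5] derived the random unitary matrix

$$B_{jl}=e^{i\Phi_j}S_{jl},\qquad S_{jl}=\frac{L_jL_l}{x_j+x_l},\qquad L_j^2=2x_j\prod_{l\ne j}\frac{x_j+x_l}{x_j-x_l}.\tag{1}$$

The phases $\Phi_j$ are independent and uniform. The matrix $S$ is real, symmetric and orthogonal whenever $|x_j|$ decreases strictly and $x_j$ has the sign $\epsilon_j=(-1)^{j+1}$. We fix transverse momenta $0<u_1<u_2<\dots$ and take, at total momentum $k$,

$$x_j=\epsilon_j\sqrt{k^2-u_j^2},\qquad j\le N=\#\{j:u_j<k\}.$$

The form factor and the variance of the number of eigenvalues in an arc of length $2\pi L/N$ are

$$K(n)=\frac1N\mathbb E|\mathrm{Tr}B^n|^2,\qquad \Sigma_k(L)=\frac{2N}{\pi^2}\sum_{n\ge1}K(n)\frac{\sin^2(\pi nL/N)}{n^2}.\tag{2}$$

The compressibility of barrier billiards was first calculated from periodic orbits in the diagonal approximation [6,7]. In [8] the value 1/2 was obtained for (1) by Tanner's method [9]. That calculation keeps only diagonal terms, replaces $S$ by its paraxial limit, and averages out oscillating matrix elements. The errors of these steps are not controlled. More recently, semi-Poisson statistics was supported in [10] by a heuristic comparison with the integrable ensembles of [11].

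The purpose of this paper is to remove the approximations and to find what determines χ. Put $\mathcal E=\bigcup_j(u_{2j-1},u_{2j})$. Call the sequence *regular with filling* $\vartheta\in(0,1)$ if

1. $u_j=cj+O(1)$ for some $c>0$;
2. $|\mathcal E\cap[a,a+R]|/R\to\vartheta$ as $R\to\infty$, uniformly in $a\ge0$;
3. the upper density of $\{j:u_{j+1}-u_j<\delta\}$ tends to zero with $\delta$.

Below, $C$ denotes constants depending only on the sequence.

**Theorem 1.** *For a regular sequence put*

$$\chi=\vartheta^2+(1-\vartheta)^2 .\tag{3}$$

*Then for every $L\ge1$*

$$\limsup_{k\to\infty}\left|\int_1^L\frac{\Sigma_k(l)}{l}\,\frac{dl}{l}-\chi\log L\right|\le C.\tag{4}$$

*Odd times do not contribute: $\sum_{n\le T,\ n\text{ odd}}K(n)/n\le C\sqrt{T/N}$ for $T\ge1$.*

With an average over energy, the limit in $L$ exists in the ordinary sense. Write $\langle f\rangle_X=(\log X)^{-1}\int_{k_0}^Xf(k)\,dk/k$, where the choice of $k_0$ is immaterial.

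**Theorem 2.** *Suppose that the gaps $u_{j+1}-u_j$ are periodic, or that the sequence is that of a barrier billiard with irrational $h/b$ whose partial quotients obey $\sum_{j\le n}\sqrt{a_j}=O(n)$. Then*

$$\lim_{L\to\infty}\limsup_{X\to\infty}\left|\frac{\langle\Sigma_k(L)\rangle_X}{L}-\chi\right|=0 .$$

For the billiard, put $b=\pi$ and $z=h/b$. The momenta of [5,8], with the trivial modes removed for rational $z$, are exactly the jumps of

$$1_{\mathcal E}(u)=\lfloor u\rfloor-\lfloor zu\rfloor-\lfloor(1-z)u\rfloor=\{zu\}+\{(1-z)u\}-\{u\}.$$

Each fractional part has mean 1/2, so **ϑ = 1/2 and χ = 1/2 for every position of the barrier**. Condition 1 is evident, and condition 3 follows from periodicity or equidistribution. Thus Theorem 1 covers all $z$. Theorem 2 covers all rational $z$, all quadratic irrationals, and almost every $z$ [12].

The usual definition of χ presupposes that $\Sigma(L)=\lim_k\Sigma_k(L)$ exists. Under that premise, Theorem 2 gives $\Sigma(L)\sim\chi L$ with no averaging, and Theorem 1 excludes any other slope for every regular sequence. The existence of this unaveraged limit is not proved here. The results concern the matrices (1), not the deterministic billiard.

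Section II expresses the form factor through the norms of scattering states. Section III calculates these norms for a solvable local model. Theorem 1 is proved in Section IV, and Theorem 2 in Sections V and VI. Two technical steps are given in the Appendices.

## II. Generalities

Relations between compressibility and eigenfunction statistics were proposed in [13,14], and point contacts were used for related purposes in [15]. The tools of this Section are spectral averaging, Kolmogorov's inequality [16], and fractional moments [17].

Let $S$ be any real symmetric orthogonal matrix and $U=\mathrm{diag}(e^{i\Phi_j})S$. Let $\Pi_m$ be the projector that deletes the $m$th component. For $|r|<1$ define

$$\psi^m=(1-r\Pi_mU)^{-1}e_m,\qquad \sigma_m=r(U\psi^m)_m,\qquad \hat\psi^m=\psi^m/\|\psi^m\|.$$

The vector $\psi^m$ does not depend on $\Phi_m$, and $\sigma_m$ is proportional to $e^{i\Phi_m}$. One has $\psi^m_m=1$ and $(1-rU)\psi^m=(1-\sigma_m)e_m$. Unitarity therefore gives

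$$1-|\sigma_m|^2=(1-|r|^2)\|\psi^m\|^2.\tag{5}$$

**Form factor.** From the definitions,

$$\sum_{n\ge1}r^n\mathrm{Tr}U^n=\sum_m\frac{\sigma_m}{1-\sigma_m}.$$

Multiply this by the complex conjugate of $-\log\det(1-r'U)=\sum_n r'^n\mathrm{Tr}U^n/n$ and average. On the left only equal powers survive. In the $m$th term on the right, the determinant is $1-\sigma_m(r')$ times a minor independent of $\Phi_m$. Integrating over $\Phi_m$ first gives

$$\sum_{n\ge1}\frac{K(n)}n(r\bar r')^n=-\frac1N\sum_m\mathbb E\log\big(1-\sigma_m(r)\overline{\sigma_m(r')}\big).\tag{6}$$

For $T\ge1$ let $H_m(T)=\mathbb E\log\|\psi^m\|^2$ at $r=e^{-1/2T}$, and let $\bar H$ be its mean over $m$. Then $0\le H_m(T)\le1+\log T$ and

$$\sum_{n\ge1}\frac{1-K(n)}n\,e^{-n/T}=\bar H(T).\tag{7}$$

The average over phases includes a circular mean in $r$. Since $\log\|\psi^m\|$ is subharmonic and $\log(1-|\sigma_m|^2)$ is superharmonic,

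$$0\le H_m(T')-H_m(T)\le\log(T'/T),\qquad T'\ge T.\tag{8}$$

In particular the derivative of (7) is non-negative, so

$$\sum_{n\le T}K(n)\le eT.\tag{9}$$

**Comparison of two matrices.** The next two formulas also hold for infinite matrices. For a fixed vector $v$,

$$\sum_m\mathbb E|v^*(1-rU)^{-1}e_m|^2=\frac{\|v\|^2}{1-|r|^2}.$$

The mean of $|1-\sigma_m|^{-2}$ over $\Phi_m$ is $(1-|\sigma_m|^2)^{-1}$. By (5),

$$\sum_m\mathbb E|v^*\hat\psi^m|^2=\|v\|^2.\tag{10}$$

Let $S$ and $S'$ share some indices, with the same phases on them. Let $f$ be a real diagonal matrix supported on the shared indices and equal to 1 on a set $I$. Put $\Delta=Sf-fS'$. For $m\in I$,

$$\sigma_m-\sigma_m'=re^{i\Phi_m}(\psi^m)^{\mathsf T}\Delta\,\psi'^m ,$$

because in $\sum_jf_j[(S\psi)_j\psi_j'-\psi_j(S'\psi')_j]$ all terms with $j\ne m$ vanish.

The hyperbolic distance in the unit disc obeys

$$\sinh\tfrac12\mathrm{dist}(\sigma,\sigma')=\frac{|\sigma-\sigma'|}{\sqrt{(1-|\sigma|^2)(1-|\sigma'|^2)}}.$$

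Expand $\Delta$ in singular vectors and use (5), (10) and the Cauchy inequality. The sum over $I$ of the means of this ratio is then at most $2T\|\Delta\|_1$, where $\|\cdot\|_1$ is the trace norm. The function $\log(1-|\sigma|^2)$ is 1-Lipschitz for this distance, and $\sinh x\ge x^2/2$. Hence

$$\sum_{m\in I}|H_m-H_m'|\le\sum_{m\in I}\mathbb E\,\mathrm{dist}(\sigma_m,\sigma'_m)\le4\sqrt{T\,\#I\,\|\Delta\|_1}.\tag{11}$$

**Resolvent at $r=1$.** The letter $\xi$ will denote non-negative random variables with $\mathbb E\xi^{1/4}\le C$. Let $A$ be a finite random contraction whose law is invariant under $A\to e^{i\theta}A$. For fixed $v$ and $\lambda_j\ge0$,

$$\sum_j\lambda_j\big|((1-A)^{-1}v)_j\big|^2\le\xi\,\|v\|^2\sum_j\lambda_j .\tag{12}$$

Indeed, by polarisation $v'^*(1-rA)^{-1}v$ is a combination of four functions with positive real part. For such a function $F$, Kolmogorov's inequality bounds the circular mean of $|F|^{1/2}$ by $|2F(0)|^{1/2}$. So $\mathbb E|v'^*(1-A)^{-1}v|^{1/2}\le C(\|v\|\|v'\|)^{1/2}$. Averaging over independent complex Gaussian $v_j'$ with variances $\lambda_j$ gives (12).

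## III. Interpolation matrices

Take nodes $Y=\{y_1<\dots<y_n\}$. Let $\omega_o$ and $\omega_e$ be the monic polynomials vanishing at the odd and at the even nodes, and put $\omega_Y=\omega_o\omega_e$. Define a symmetric matrix which connects only indices of opposite parity:

$$S^Y_{jl}=\frac{\ell_j\ell_l}{y_l-y_j}\quad(j\text{ odd},\ l\text{ even}),\qquad \ell_j^2=\prod_{l\ne j}|y_j-y_l|^{-\epsilon_j\epsilon_l}.$$

When $n$ is odd, add an even index $\infty$ with $S^Y_{j\infty}=\ell_j$.

For a polynomial $P$ of degree less than $n/2$, call $P(y_j)/|\omega_Y'(y_j)|^{1/2}$ its normalised values. Its value at $\infty$ is the coefficient of $y^{(n-1)/2}$. By Lagrange's formula, $S^Y$ exchanges the even and the odd normalised values of $P$. This holds up to fixed signs of the basis vectors, which affect neither $\sigma_m$ nor $H_m$. The matrix is orthogonal, because $\sum_j|P(y_j)|^2/\omega_Y'(y_j)$ is the coefficient of $y^{n-1}$ in $P\bar P$.

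Call $I=[a-w,a+w)$ *admissible* if $[a-4w,a+4w]\subset[0,k]$ and $w$ exceeds a large constant. Write $m\in I$ for $u_m\in I$. Let $Y$ consist of the momenta in $[a-3w,a+3w]$, dropping the first or the last if its index is even. The nodes keep their labels, $y_j=u_j$, and their number is odd, say $2d+1$.

Appendix A shows that $\|\Delta\|_1\le C$ for the pair $S,S^Y$. Thus (11) gives

$$\sum_{m\in I}|H_m(T)-H_m^Y(T)|\le\sum_{m\in I}\mathbb E\,\mathrm{dist}(\sigma_m,\sigma_m^Y)\le C\sqrt{Tw}.\tag{13}$$

The norms of the scattering states turn out to be governed by

$$\Omega_m(w)=\int_{u_m-w}^{u_m}ds\int_{u_m}^{u_m+w}ds'\,\frac{\mathbf 1[\,1_{\mathcal E}(s)=1_{\mathcal E}(s')\,]}{(s'-s)^2}.$$

**Proposition.** *Let $I$ be admissible, and let $I'\subset I$ be any set of indices whose momenta lie at least $1/\log w$ from their neighbours. Then*

$$\Big|\sum_{m\in I'}\big(H_m(w)+\Omega_m(w)-\log w\big)\Big|\le Cw.\tag{14}$$

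By (13) it suffices to prove this for $S^Y$. Fix $m\in I'$ and put $Y'=Y\setminus\{y_m\}$.

**The state at $r=1$.** Seek a vector given by the normalised values of $e^{i\Phi_\infty}Q$ on even indices and of $\bar Q$ on odd ones, with $Q$ monic of degree $d$. The equation $\Pi_m(1-U)\psi=0$ says that $\arg Q(y_j)$ takes independent uniform values modulo $\pi$ at the $2d$ nodes of $Y'$. Such a $Q$ exists almost surely (Appendix B). Denoting $\psi^m$ at $r=1$ by $\psi^\circ$, one finds

$$\|\psi^\circ\|^2=\frac{1+\sum_j\rho_j}{\rho_m},\qquad|\psi^\circ_\infty|^2=\frac1{\rho_m},\qquad \rho_j=\frac{|Q(y_j)|^2}{|\omega_Y'(y_j)|}.\tag{15}$$

Define

$$W(t)=\frac{|Q(y_m+it)|^2+|Q(y_m-it)|^2}{|\omega_{Y'}(y_m+it)|},\qquad \chi'=\frac{1+\chi}2<1.$$

Appendix B proves that

$$\mathbb E\log\rho_m=\Omega_m(w)+O(1),\tag{16}$$

$$\mathbb E\Big(\log W(t)-\chi'\log\frac{4w}t\Big)^+\le C\Big(1+\log\frac{4w}t\Big)^{1/2},\qquad1\le t\le4w.\tag{17}$$

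**Lower bound.** At $T=w$,

$$\psi^\circ-\psi^m=(1-r)(1-\Pi_mU)^{-1}\Pi_mU\psi^m.$$

Take the component $\infty$ and apply (12) with $A=(\Pi_mU)^*$, $v=e_\infty$ and $\lambda_j=1$. This gives

$$\frac{w}{\rho_m\|\psi^m\|^2}\le2w|\hat\psi^m_\infty|^2+\xi .$$

Take mean logarithms, use $\log(x+\xi)\le x+\log(1+\xi)$, and sum over $m$ with (10) and (16). The sum in (14) is then at least $-Cw$.

**Upper bound.** Subharmonicity gives $H_m^Y(w)\le\mathbb E\log\|\psi^\circ\|^2$. Orthogonality of $S^Y$ gives $\rho_m\le1+\sum_{j\ne m}\rho_j$. By (15) and (16), it remains to show that

$$\mathbb E\log^+\Big(\frac1w\sum_{j\ne m}\rho_j\Big)\le C.\tag{18}$$

In this step parities, $\ell_j$ and $\omega_{o,e}$ refer to $Y'$. Put $\zeta=y_m+it$. Let $\varphi$ consist of the normalised values of $Q(y)/(y-\zeta)$ at even nodes and of $\bar Q(y)/(y-\zeta)$ at odd ones. At even nodes the first function agrees with the polynomial

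$$\frac{Q(y)-Q(\zeta)\,\omega_e(y)/\omega_e(\zeta)}{y-\zeta},$$

and the second is treated in the same way. Therefore $S^{Y'}\varphi=D\varphi-v$, where $D$ is diagonal with independent uniform phases and

$$v_j=\pm\frac{\ell_j}{y_j-\zeta}\times\begin{cases}Q(\zeta)/\omega_e(\zeta),&j\text{ odd},\\ \bar Q(\zeta)/\omega_o(\zeta),&j\text{ even}.\end{cases}$$

Partial fractions give $\sum_{j\text{ odd}}\ell_j^2|y_j-\zeta|^{-2}=|\mathrm{Im}(\omega_e/\omega_o)(\zeta)|/t$, and similarly for even $j$. So $\|v\|^2\le W(t)/t$.

Now $\varphi=-(1-S^{Y'}D)^{-1}S^{Y'}v$, and each half of $v$ is a multiple of a fixed vector. Apply (12) to both halves with $\lambda_j=|y_j-\zeta|^2/|y_j-y_m|$ on a fixed set $\mathcal J$ of nodes of $Y'$ within distance $t$ of $y_m$. The result is

$$\sum_{j\in\mathcal J}\rho_j\le\xi\,tW(t)\sum_{j\in\mathcal J}\frac1{|y_j-y_m|}.\tag{19}$$

Fix $x\ge0$ and put $b_n=2^ne^{x/4}$. Let $t_0=4w$ and $t_n=4we^{-b_n}$ for $n\ge1$. Divide $Y'$ into shells $t_{n+1}<|y_j-y_m|\le t_n$ with $t_n\ge1$, the last shell taking all remaining nodes. On shell $n$ the last sum in (19) is at most $Cb_n$. For the last shell this uses the separation $1/\log w$.

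The sum $\mu_n$ of $\rho_j$ over shell $n$ is thus at most $\xi b_nt_nW(t_n)$. Since $\chi'<1$, (17) and Markov's inequality give $\mathbb P(\mu_n>2^{-n}w)\le Cb_n^{-1/2}$ for $n\ge1$. Adding the shell $n=0$,

$$\mathbb P\Big(\sum_{j\ne m}\rho_j>2we^x\Big)\le Ce^{-x/16}+\mathbb P\big(\log W(4w)>x/2\big).$$

By (17) the integral over $x$ is bounded. This proves (18) and the Proposition.

## IV. General interlacing coordinates

Apart from two end pieces of bounded length, $(0,k)$ can be partitioned into admissible intervals whose widths are comparable to their distances from the nearer end. There are boundedly many intervals of each dyadic size.

Fix $L$ and let $k\to\infty$. Intervals with $w<k/L$ contain $O(N/L)$ indices. By (8) they contribute $O(L^{-1}\log L)$ to $\bar H(N)-\bar H(N/L)$. Divide each other interval into equal parts of half-width $w'\in[k/2L,k/L]$. By condition 3, only $o(N)$ indices violate the separation required in (14). By (8) they can be ignored.

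On the region defining $\Omega_m(w)-\Omega_m(w')$, the kernel $(s'-s)^{-2}$ is non-singular and has integral $\log(w/w')$. By condition 2, the indicator converges weakly on this scale to $\vartheta^2+(1-\vartheta)^2$. Hence, uniformly in $m$,

$$\Omega_m(w)-\Omega_m(w')=\chi\log(w/w')+o(1).$$

Subtracting (14) at the two scales gives

$$\sum_{m\in I}\big(H_m(w)-H_m(w')\big)=(1-\chi)\,\#I\,\log(w/w')+O(w).$$

Replacing $w$ and $w'$ by $N$ and $N/L$ costs $O(1+\log(k/w))$ per index, and this has bounded mean over the partition. Therefore

$$\limsup_{k\to\infty}\big|\bar H(N)-\bar H(N/L)-(1-\chi)\log L\big|\le C.\tag{20}$$

Introduce the measure $\nu_k=N^{-1}\sum_nK(n)\delta_{n/N}$. By (9), $\nu_k[0,\tau]\le e\tau$. By (7),

$$\int\frac{e^{-L_1\tau}-e^{-L_2\tau}}\tau\,\nu_k(d\tau)=\log\frac{L_2}{L_1}-\bar H(N/L_1)+\bar H(N/L_2)+o(1).\tag{21}$$

On the other hand, (2) gives

$$\int_1^L\Sigma_k(l)\frac{dl}{l^2}=\int\frac{\Xi(\tau)-\Xi(L\tau)}\tau\,\nu_k(d\tau),\qquad \Xi(x)=\frac2{\pi^2}\int_x^\infty\frac{\sin^2\pi s}{s^2}\,ds.$$

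As $|\Xi(x)-e^{-x}|\le C\min(x,1/x)$, the bound on $\nu_k$ allows us to replace $\Xi(x)$ by $e^{-x}$ with an error bounded uniformly in $L$. Now (20) and (21) give (4).

For odd times, (6) with $r'=\pm r$ gives

$$2\sum_{n\text{ odd}}\frac{K(n)}ne^{-n/T}=\frac1N\sum_m\mathbb E\log\cosh\tfrac12\mathrm{dist}\big(\sigma_m(r),\sigma_m(-r)\big).$$

Since $S^Y$ connects only opposite parities, $\sigma^Y_m(-r)=\sigma^Y_m(r)$. The triangle inequality and (13), summed over the partition, bound the right-hand side by $C\sqrt{T/N}$. The boundedly many end indices contribute $O((1+\log T)/N)$. Theorem 1 is proved.

## V. Barrier billiard with rational ratio h/b

For rational $h/b$ the gaps are periodic, and this is the only property used here. Theorem 2 will follow from the existence of a function $H_\infty(T)$, obeying (8), such that

$$\limsup_{X\to\infty}\big\langle|\bar H(N/L)-H_\infty(N/L)|\big\rangle_X\le CL^{-1/2},\qquad L\ge1.\tag{22}$$

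Take a period containing an even number of momenta, and use dyadic intervals built on this period. All admissible intervals of half-width $w$ then have the same matrix $S^Y$. Let $H(w,T)$ be the mean of $H^Y_m(T)$ over $m\in I$.

Applying (13) to an interval and to its two halves shows that $H(2w,T)-H(w,T)=O(\sqrt{T/w})$. So $H(w,T)$ converges at this rate to a limit $H_\infty(T)$. Summing over the partition of Section IV gives $\bar H(T)=H_\infty(T)+O(\sqrt{T/N})$, which implies (22).

We now deduce Theorem 2 from (22). The function $H_\infty$ is Lipschitz in $\log T$, and $N=k/c+O(1)$. The energy average therefore telescopes:

$$\big\langle H_\infty(N/L_1)-H_\infty(N/L_2)\big\rangle_X=\frac{H_\infty(X)}{\log X}\log\frac{L_2}{L_1}+o(1).$$

Take $L_1=1$, compare with (20) and (22), and let $L_2\to\infty$. This shows that $H_\infty(X)/\log X\to1-\chi$. By (21) and (22), every vague limit point $\nu$ of $\langle\nu_k\rangle_X$ then obeys

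$$\int\frac{e^{-L_1\tau}-e^{-L_2\tau}}\tau\,\nu(d\tau)=\chi\log\frac{L_2}{L_1}+O(L_1^{-1/2}),\qquad1\le L_1\le L_2,$$

with a uniform constant.

Rescale by putting $\nu^L[0,\tau]=L\,\nu[0,\tau/L]\le e\tau$. For any limit of these measures as $L\to\infty$, with $\nu$ allowed to vary, the last identity holds without error for all $0<L_1\le L_2$. By uniqueness of the Laplace transform, the limit is $\chi\,d\tau$. Consequently

$$\frac2{\pi^2L}\int\frac{\sin^2\pi L\tau}{\tau^2}\,\nu(d\tau)=\frac2{\pi^2}\int\frac{\sin^2\pi\tau}{\tau^2}\,\nu^L(d\tau)\longrightarrow\chi$$

uniformly in $\nu$. The bound $e\tau$ justifies each passage to the limit. Every limit point of $\langle\Sigma_k(L)\rangle_X/L$ has the form on the left, which proves Theorem 2 in this case.

## VI. Barrier billiard with irrational ratio h/b

Only (22) has to be established. We compare $S$ with a shifted version of the paraxial matrix of [8].

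In $L^2(z-1,z)$ take the orthonormal basis $e^{2\pi imt}$, $m\in\mathbb Z$. Take a second orthonormal basis consisting of the functions $z_u^{-1/2}e^{2\pi iut}$ of two kinds, with $n\in\mathbb Z$:

- supported on $(0,z)$, with $u=(n-\phi)/z$ and $z_u=z$;
- supported on $(z-1,0)$, with $u=(n+\phi)/(1-z)$ and $z_u=1-z$.

After removing the row factors $e^{-i\pi(mz+\phi)}$ and fixed column signs, the overlap matrix is

$$V^\phi_{mu}=\frac{\sin\pi(mz+\phi)}{\pi\sqrt{z_u}\,(u-m)}.$$

Let $S^\phi$ be the symmetric orthogonal matrix with off-diagonal block $V^\phi$. Changing $\phi$ multiplies the second basis by a phase function, so $\|S^\phi-S^{\phi'}\|\le C|\phi-\phi'|$. By the resolvent identity, each $H_m(T)$ for $S^\phi$ is Lipschitz in $\phi$ with constant $CT$.

Appendix A shows that (13) also holds with $S^0$ in place of $S$. So $N\bar H(T)$ equals, up to $O(\sqrt{NT})$, the sum of $H_m(T)$ for $S^0$ over the momenta in $(0,k)$.

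The shift $\phi\to\phi+1$ relabels the second basis, and $\phi\to\phi+z$ translates all momenta by $-1$. The sum therefore splits into three sums $\sum_nf(n\beta,T)$, with $\beta=z$, $1/z$ and $1/(1-z)$. Each has at most $k$ terms. Each $f$ is 1-periodic, has Lipschitz constant $CT$, and obeys (8).

Let $q_j$ be the denominators of the convergents of $\beta$. Any $q_j$ consecutive points $n\beta$ lie, modulo 1, within $1/q_j$ of an equally spaced grid. Their contribution thus differs from $q_j\int_0^1 f$ by at most $CT$. If $q_j<T$, first replace $T$ by $q_j$ using (8); the error is then at most $Cq_j+q_j\log(T/q_j)$. In both cases it is at most $C\sqrt{q_jT}$.

Split each sum greedily into such blocks. At most $\min(q_{j+1},k)/q_j$ blocks have length $q_j$. Define $H_\infty$ as the mean of the three integrals $\int_0^1f$, with weights $1/2$, $z/2$ and $(1-z)/2$. Then

$$|\bar H(N/L)-H_\infty(N/L)|\le\frac C{\sqrt L}\Big(1+\sum_\beta\sum_{q_j\le k}\frac{\min(q_{j+1},k)}{\sqrt{kq_j}}\Big).$$

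The integral of the $j$th term against $dk/k$ is at most $4\sqrt{q_{j+1}/q_j}$. There are $O(\log X)$ denominators below $X$. The three numbers $\beta$ share the tail of their continued fractions, so the hypothesis gives $\sum_{q_j\le X}\sqrt{q_{j+1}/q_j}=O(\log X)$. This proves (22) and completes the proof of Theorem 2.

## VII. Summary

In the averaged sense of Theorems 1 and 2, the level compressibility of the exact matrices (1) is $\vartheta^2+(1-\vartheta)^2$. This number is the probability that a long random interval contains an even number of transverse momenta. Barrier billiards have $\vartheta=1/2$ wherever the barrier is placed, and so realise the smallest value in the family.

Every value in $[1/2,1)$ occurs already for $u_{2j-1}=j$, $u_{2j}=j+\vartheta$. Interlacing alone therefore does not imply the semi-Poisson form factor.

For this sequence the calculation of Section IV of [8] leads to the symbol $1-4x(1-x)\sin^2\pi\vartheta$, and hence to the value $1/(2\sin^2\pi\vartheta)$. It agrees with (3) only at $\vartheta=1/2$. At $\vartheta=1/4$ it gives 1 instead of 5/8.

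## Appendix A: Trace norm estimates

Suppose that $S$ is unitary, $A$ is self-adjoint, and $[S,(A-\zeta)^{-1}]$ has rank at most two for non-real $\zeta$. Its trace norm is then at most $4/|\mathrm{Im}\,\zeta|$. For $g$ supported in a unit interval, the Helffer–Sjöstrand formula [18] writes $g(A)$ as an integral of resolvents over a bounded region, with weight $O(\|g\|_{C^2}|\mathrm{Im}\,\zeta|)$. Hence

$$\|[S,g(A)]\|_1\le C\|g\|_{C^2}.\tag{A1}$$

The hypothesis is unchanged by affine rescaling of $A$. For (1) it holds with $A=\mathrm{diag}(x_j^2)$, because $(x_j+x_l)S_{jl}$ has rank one. For $S^Y$ and $S^0$ it holds with $A=\mathrm{diag}(u_j)$, the resolvent being zero at the index $\infty$.

Call a function *smooth* if its derivatives of each order in $(u-a)/w$ are bounded uniformly over admissible intervals. Let $\eta$ be smooth, equal to 1 on $I$, and supported in $|u-a|\le2w$. With $f=\eta^2$,

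$$\Delta=\eta(S-S^Y)\eta+[S,\eta]\eta+\eta[S^Y,\eta].$$

The last two terms are bounded by (A1).

Put $p(u)=\sqrt{k^2-u^2}$ and $p_j=p(u_j)$. The two equal-parity blocks of $\eta S\eta$ are semidefinite, with total trace norm $\sum_j\eta_j^2L_j^2/2p_j$. The function

$$\prod_l\frac{x+x_l}{x-x_l}=1+\sum_j\frac{L_j^2}{x-x_j}$$

has modulus 1 at $x=ip(a)$. Its imaginary part gives $\sum_jL_j^2\,p(a)/(p(a)^2+p_j^2)\le1$. Since $p_j$ is comparable to $p(a)$ on the support of $\eta$, these blocks are bounded.

For odd $j$ and even $l$, direct substitution gives $S_{jl}=S^Y_{jl}F(u_j,u_l)$, where

$$F(u,u')=\frac{\sqrt{G(u,u)G(u',u')}}{G(u,u')}\,e^{(\alpha(u)-\alpha(u'))/2},\qquad G(u,u')=\frac{u+u'}{p(u)+p(u')},$$

$$\alpha(u)=\sum_{l\le N}\epsilon_l\log\frac{(p(u)+p_l)^2}{u+u_l}-\sum_{l\le N,\ u_l\notin Y}\epsilon_l\log|u-u_l| .$$

The derivatives of $\alpha$ consist of alternating sums of monotone terms, each bounded by its largest term. So $\alpha^{(n)}=O(w^{-n})$ for $n\ge1$ on the support of $\eta$. Thus $F$ is smooth, and $F(u,u)=1$.

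By a Fourier series, write $\eta(u)\eta(u')(F-1)=\sum c_{nn'}g_n(u)g_{n'}(u')$, where the $g_n$ are smoothly cut-off exponentials and the coefficients decrease rapidly. The sum vanishes at $u=u'$. The odd–even block of $\eta(S-S^Y)\eta$ therefore equals that of $\sum c_{nn'}g_n[S^Y,g_{n'}]$, which is bounded by (A1).

For $S^0$ there are no equal-parity blocks. The positive zeros and poles of $M(u)=\cot\pi zu+\cot\pi(1-z)u$ are the odd and the even momenta. The residues are $1/\pi z_u$, and $|M'(m)|=\pi/\sin^2\pi mz$. Up to row signs, $V^0=S^YF$ entrywise, with $G=1$ and $e^\alpha=|\omega_o/(\omega_eM)|$. Again $\alpha'$ is an alternating sum, now over the zeros and poles outside $Y$, and the same proof applies.

## Appendix B: Zeros of the interpolating polynomial

**Distribution.** Renumber $Y'$ as $y_1<\dots<y_{2d}$. The conditions $\mathrm{Im}(e^{-i\phi_j}Q(y_j))=0$ form a real linear system of order $2d$. Its determinant is a trigonometric polynomial, non-zero when the $\phi_j$ alternate between $0$ and $\pi/2$. So $Q$ almost surely exists and is unique. If $Q$ vanished at $n\ge1$ nodes, the other $2d-n$ phases would depend on only $2d-2n$ parameters, so this has probability zero.

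Change variables from the phases to the zeros $\zeta_\alpha$ of $Q$, using $\phi_j=\sum_\alpha\arg(y_j-\zeta_\alpha)$. The Jacobian is a Cauchy determinant, proportional to

$$\prod_\alpha\frac{\mathrm{Im}\,\zeta_\alpha}{|\omega_{Y'}(\zeta_\alpha)|^2}\prod_{\alpha<\beta}|\zeta_\alpha-\zeta_\beta|^2|\zeta_\alpha-\bar\zeta_\beta|^2 .$$

This is the interaction of Ginibre's quaternion ensemble [19]. The sign factorises over the zeros, so one can use de Bruijn's formula [20],

$$\frac1{d!}\int\det[f_j(\zeta_\alpha),g_j(\zeta_\alpha)]\prod_\alpha d\mu(\zeta_\alpha)=\mathrm{Pf}\int(f_jg_l-f_lg_j)\,d\mu .$$

It gives

$$\mathbb E\prod_\alpha f(\zeta_\alpha)=\mathrm{Pf}A_f,\qquad(A_f)_{jl}=\mathrm{sgn}(l-j)\,m_f(y_j,y_l).\tag{B1}$$

Here $m_f(y,y')$ is the mean of $f(\zeta)$ in the case $d=1$:

$$\mathrm{sgn}(y'-y)\,m_f(y,y')=\frac1{\pi^2}\int f(\zeta)\,\mathrm{sgn}(\mathrm{Im}\,\zeta)\,\mathrm{Im}\frac1{(\zeta-y)(\bar\zeta-y')}\,d^2\zeta.\tag{B2}$$

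The matrix $J=A_1$ has inverse $(J^{-1})_{jl}=(-1)^{j+l}\mathrm{sgn}(l-j)$.

**Mean values.** Let $g$ be real, supported in the unit disc, with $\|g\|_{C^2}\le C$. For $s<s'$ put $\kappa_g=\partial_s\partial_{s'}m_g$. Then

$$|\kappa_g(s,s')|\le\frac{C}{(1+s^2)(1+s'^2)}.\tag{B3}$$

If both arguments exceed 2 in modulus, differentiate (B2). If only $s'$ does, first shift $\zeta\to\zeta+s$; the case of $s$ is symmetric. In the remaining case put $\zeta=(s+s')/2+(s'-s)Z$. This gives

$$\kappa_g=\int\Big(\tfrac14D^2g(\zeta)[1,1]-D^2g(\zeta)[Z,Z]\Big)\frac{|\mathrm{Im}Z|\,d^2Z}{\pi^2|Z^2-1/4|^2}.$$

In the second term, replacing $|Z^2-1/4|^2$ by $|Z|^4$ costs $O(1)$. The resulting integral vanishes along every line through $Z=0$. This proves (B3).

Since $m_g(y,y)=g(y)$ and $m_g$ vanishes at infinity, integration of $\kappa_g$ gives, for $y<y'$,

$$m_g(y,y')=\frac{g(y)+g(y')}2+\frac12\iint_{s<s'}\mathbf 1[(s,s')\text{ contains exactly one of }y,y']\,\kappa_g .\tag{B4}$$

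Put $\mathcal N(g)=\sum_\alpha g(\zeta_\alpha)-\frac12\sum_jg(y_j)$, so that $\mathcal N(1)=0$. By (B1), $\mathbb E\sum_\alpha g(\zeta_\alpha)=\sum_{j<l}(-1)^{j+l+1}m_g(y_j,y_l)$. Substituting (B4),

$$\mathbb E\,\mathcal N(g)=\frac12\iint_{s<s'}\Theta(s,s')\,\kappa_g(s,s'),\tag{B5}$$

where $\Theta=1$ if $(s,s')$ contains an odd number of nodes of $Y'$, and $\Theta=0$ otherwise.

Place the removed node at the origin and consider $g=\log|\zeta|$. For $d=1$, the variables $\gamma=(y-\bar\zeta)/(y-\zeta)$ and $\gamma'=(y'-\bar\zeta)/(y'-\zeta)$ are independent and uniform on the circle, and

$$-\zeta=\frac{y'\gamma'-y\gamma-(y'-y)}{\gamma-\gamma'}.$$

In the numerator, the largest coefficient has modulus equal to the sum of the other two moduli. Jensen's formula therefore gives $m_g=\log\max(|y|,|y'|,|y-y'|)$. Thus (B4) and (B5) hold with

$$\kappa_{\log}=\mathbf 1[s<0<s']\,(s'-s)^{-2}.$$

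Since $\log\rho_m=2\mathcal N(\log|\zeta|)$, the region $|s|,|s'|<w$ contributes exactly $\Omega_m(w)$. The rest contributes $O(1)$, because $\Theta=0$ when $(s,s')$ contains all nodes. This proves (16).

**Fluctuations.** For a vector let $\|v\|_*$ be its maximal modulus plus its total variation. For a matrix let $\|M\|_*$ be the infimum of $\sum\|v\|_*\|v'\|_*$ over representations $M=\sum vv'^{\mathsf T}$. The rectangular partial sums of $J^{-1}$ are bounded, so

$$|v^{\mathsf T}J^{-1}v'|\le C\|v\|_*\|v'\|_*.$$

Let $g$ be as in (B3), and write also $g$ for $\mathrm{diag}(g(y_j))$. By (B4), $A_g=\frac12(gJ+Jg)+R_g$, where

$$R_g=\frac14\iint_{s<s'}\kappa_g\,(v_sv_{s'}^{\mathsf T}-v_{s'}v_s^{\mathsf T}),\qquad(v_s)_j=\mathrm{sgn}(y_j-s).$$

Hence $\|R_g\|_*\le C$, and for every matrix $M$

$$|\mathrm{Tr}(J^{-1}MJ^{-1}A_g)|\le C\|M\|_*.\tag{B6}$$

Differentiating $\log\mathrm{Pf}=\frac12\mathrm{Tr}\log$ in (B1) gives

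$$2\,\mathrm{Cov}(\mathcal N(g),\mathcal N(\tilde g))=\mathrm{Tr}(J^{-1}A_{g\tilde g})-\mathrm{Tr}(J^{-1}A_gJ^{-1}A_{\tilde g}).$$

For $\tilde g=g$ the right-hand side equals

$$\tfrac12\Big(\sum_j(-1)^jg(y_j)\Big)^2+\mathrm{Tr}\,J^{-1}(R_{g^2}-gR_g-R_gg)-\mathrm{Tr}(J^{-1}R_g)^2,$$

and each term is bounded. Together with (B5), this gives

$$\mathbb E\,\mathcal N(g)^2\le C.\tag{B7}$$

The nodes were arbitrary, so (B6) and (B7) hold for all dilations of $g$.

Suppose further that $g$ is constant on $|\zeta|\le1/4$. For $\Lambda\ge16$ put $\tilde g=g(\cdot/\Lambda)-g(0)$, so that $g\tilde g=0$. Call a node *inner* if $|y_j|\le\sqrt\Lambda$, and make two replacements:

- Restrict $A_g$ to the inner nodes. Writing (B2) as the integral of its mixed derivative from infinity, (B3) shows that this changes the matrix by $O(\Lambda^{-1/2})$ in $\|\cdot\|_*$.
- In $A_{\tilde g}$, move all inner nodes to 0, and call the result $\tilde A$. Only the $v_s$ with $|s|\le\sqrt\Lambda$ change, so the error is again $O(\Lambda^{-1/2})$.

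After these replacements the trace vanishes. Indeed, the form $\tilde A$ depends on a vector only through its outer components and the sum of its inner ones. For $J^{-1}e_l$ with $l$ inner, these data equal $(-1)^l$ times a fixed vector. As $\tilde A$ is antisymmetric, $J^{-1}\tilde AJ^{-1}$ vanishes on the inner block. By (B6),

$$|\mathrm{Cov}(\mathcal N(g),\mathcal N(g(\cdot/\Lambda)))|\le C\Lambda^{-1/2}.\tag{B8}$$

**Proof of (17).** Let $\lambda(\zeta)$ be smooth, radial and non-decreasing, constant for $|\zeta|\le1/4$ and equal to $\log|\zeta|$ for $|\zeta|\ge1/2$. Take $g(\zeta)=\lambda(\zeta)-\lambda(\zeta/2)-\log2$. Choose a smooth $\lambda_1$ with $\log|\zeta-i|\le\lambda+\lambda_1$, with equality for $|\zeta-i|\ge1/2$. Then

$$\frac12\log\frac{|Q(it)|^2}{|\omega_{Y'}(it)|}\le\mathcal N(\lambda_1(\cdot/t))+\sum_{n\ge0}\mathcal N\big(g(\cdot/2^nt)\big).\tag{B9}$$

For large $\zeta$ one has $\lambda_1=\log|1-i/\zeta|$. A dyadic partition of unity gives $\lambda_1=\sum_n2^{-n}g_n(\cdot/2^n)$ with $g_n$ as in (B3). By (B7), the first term is bounded in mean square.

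The terms with $2^nt\ge16w$ are non-negative. By (B3) and (B5) their means are $O(w/2^nt)$, so their sum has bounded mean. By (B7) and (B8), the sum of the remaining terms has variance $O(1+\log(4w/t))$.

It remains to find the means of these terms. The dyadic dilations of $g$ telescope to $\log|\zeta|$ up to constants. Taking double differences of $m_g$ over rectangles gives

$$\sum_{n\in\mathbb Z}4^{-n}\kappa_g(2^{-n}s,2^{-n}s')=\kappa_{\log}(s,s').$$

Integrate this over $1\le s'-s<2$ in each of the three sectors. The integral of $\kappa_g$ is found to be $\log2$ on $s<0<s'$, and zero on $0<s<s'$ and on $s<s'<0$.

Let $R\to\infty$ and $R/w\to0$. By condition 2, $\Theta(Rs,Rs')$ converges weakly, uniformly in $m$, to $\chi$ in the first sector and to $1-\chi$ in the other two. So $\mathbb E\,\mathcal N(g(\cdot/R))\to\frac12\chi\log2$. All but a bounded number of the remaining terms in (B9) thus have means at most $\frac12\chi'\log2$, and the others have bounded means.

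The same estimates hold for $Q(-it)$, and (17) follows.
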